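\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathcal T}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\bin}{bin}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Irr}{Irr}

\title[Counting Representations of Coxeter Groups]{Counting Representations of Coxeter Groups by Stiefel--Whitney Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghosh and Spallone count the irreducible representations of a finite Coxeter group with a given nontrivial determinant, that is, a given nonzero first Stiefel--Whitney class. We treat the classes $w_1,\dots,w_d$ for every $d$, in types $A$, $B$ and $D$. When a nontrivial total class and its inverse are counted together, there is an exact formula in the binary digits of the rank. For almost all ranks, the two share this count equally up to an error of square-root size. The same holds for character values modulo any power of $2$. Moreover, Macdonald's $A(n)$ odd character degrees of $S_n$ are equidistributed among the odd residues modulo $2^r$, with error $O(A(n)^{1/2+\eps})$ for all $n$.
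\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $A(n)$ for the product of the powers of $2$ that occur in the binary expansion of $n$. Macdonald \cite{Mac} used $2$-core towers to prove that exactly $A(n)$ irreducible representations of $S_n$ have odd degree. With the same towers, Ayyer, Prasad and Spallone \cite{APS} counted those with nontrivial determinant. Ghosh and Spallone \cite{GhS} then found closed formulas for every irreducible finite Coxeter group and every nontrivial determinant.

The determinant of a real representation $\pi$ is the first of its Stiefel--Whitney classes $w_i(\pi)$. Together with the second, it decides whether $\pi$ lifts to a Pin group. For $S_n$, the class $w_2$ is computed from the character in \cite{GaS}. It is shown in \cite{BGS} that each $w_i$ is a polynomial in character values and vanishes for almost all irreducible $\pi$. Counting the exceptions is harder than for $w_1$, because one needs the residues of character values modulo powers of $2$, and their valuations no longer suffice. The simplest question of this kind asks how many degrees of $S_n$ are $1 \bmod 4$. Khanna \cite{Kh1} studied it with this application in mind. It is answered there when $n$ has no adjacent binary ones, or exactly two ones, and is left open otherwise.

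This paper handles all cohomological degrees and all powers of $2$. We use the following notion of closed formula, a variant of the regular sequences of \cite{AS}.

\begin{defn}
A function $F$ has a \emph{digit formula} if there are square matrices $M_0(x),M_1(x)$ over $\Q[x]$, a row vector $\mathbf u$ and a column vector $\mathbf v$ such that
\[
F(n)=\mathbf u\, M_{\delta_0}(1)\,M_{\delta_1}(2)\,M_{\delta_2}(4)\cdots M_{\delta_{L-1}}(2^{L-1})\,\mathbf v
\]
whenever $n=\sum_{i<L}\delta_i2^i$, with $\delta_i\in\{0,1\}$, lies in the domain of $F$.
\end{defn}

Macdonald's formula is the case $M_0=1$, $M_1=x$. A digit formula computes $F(n)$ in time polynomial in $\log n$.

Let $W_n$ run through one of the families $S_n$, $\BB_n$, $\DD_n$ of Coxeter groups of type $A_{n-1}$, $B_n$, $D_n$. Fix $d\geq1$. For a suitable $m$ and all $n\geq m$, restriction identifies the mod $2$ cohomology of $W_n$ with that of $W_m$ in degrees $\leq d$. We discard all higher degrees. For a class $\omega=1+\omega_1+\dots+\omega_d$ and $n>m$, put
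\[
N_\omega(n)=\#\{\pi\in\Irr(W_n): w_i(\pi)=\omega_i \text{ for } 1\leq i\leq d\}.
\]

\begin{theorem}\label{SW}
Let $\omega\neq1$.
\begin{enumerate}
\item $N_\omega(n)+N_{\omega^{-1}}(n)$ has a digit formula.
\item There is a constant $C$ such that, for odd $u$ and $\eps>0$,
\[
N_{\omega^u}(n)-N_\omega(n)\ll n^C A(n-m)^{1/2+\eps}.
\]
\end{enumerate}
\end{theorem}

If $\omega^2=1$, then $N_\omega$ itself has a digit formula. This covers $d=1$, and more generally the representations with a prescribed first nonzero class in any degree. Summing over $\omega$ gives a digit formula for the number of $\pi$ with $(w_1,\dots,w_d)\neq0$. For arbitrary $\omega\neq 1$, the case $u=-1$ shows that $N_\omega$ is given by a digit formula up to the stated error. For almost all $n$, both $\log_2A(n)$ and $\log_2A(n-m)$ are asymptotic to $\frac14(\log_2n)^2$, and then the error is $A(n)^{1/2+o(1)}$. Proposition \ref{persist} gives a lower bound for the main term.

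Theorem \ref{SW} comes from a statement about characters. For any $m,r\geq1$, a function $\varphi:W_m\to\Z/2^r\Z$, and $n>m$, let $N_\varphi(n)$ be the number of irreducible characters of $W_n$ that are congruent to $\varphi$ on $W_m$.

\begin{theorem}\label{CH}
Let $\varphi\neq0$.
\begin{enumerate}
\item $N_\varphi(n)+N_{-\varphi}(n)$ has a digit formula.
\item There is a constant $C$ such that, for odd $u$ and $\eps>0$,
\[
N_{u\varphi}(n)-N_\varphi(n)\ll n^CA(n-m)^{1/2+\eps}.
\]
\end{enumerate}
\end{theorem}

For the odd degrees of $S_n$ the main term is explicit, and the factor $n^C$ is absent. Let $\nu(n)$ be the number of binary ones of $n$.

\begin{theorem}\label{DEG}
Fix $r\geq2$. For odd $a$, let $A_a(n)$ be the number of irreducible characters of $S_n$ with degree $\equiv a \bmod 2^r$. Then
\[
A_a(n)=\frac{A(n)}{2^{r-1}}+O\big(A(n)^{1/2+\eps}\big),\qquad
A_a(n)+A_{-a}(n)=\frac{A(n)}{2^{r-2}}+O\big(C^{\nu(n)}\big).
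\]
The second error term is zero if the binary expansion of $n$ contains a one followed by $r-1$ zeros. For $r=3$ it is zero for all $n\geq4$.
\end{theorem}

We also find the size of the exceptional set in the density theorem of \cite{BGS}, outside a set of $n$ of arbitrarily small density.

\begin{theorem}\label{ORD}
Fix $k\geq0$ and $K>k+1$. Let $n\to\infty$ through the integers whose least residue modulo $2^K$ is at least $2^{k+1}$. The number of irreducible representations of $S_n$ whose first nonzero class $w_i$, $i>0$, has $i=2^k$ is $\asymp A(n)\,n^k$.
\end{theorem}

We do not obtain an exact formula for $N_\omega$ when $\omega^2\neq1$, or for Khanna's count, and we do not know whether the exponent $1/2$ is best possible. The proof constructs the matrices in the digit formulas, but they are large and we do not print them.

Degrees with a given $2$-adic valuation were counted in \cite{Ols76}; see also \cite{AG,Kh2}. Combining that valuation with the polynomiality of normalized characters is the idea of \cite{APS} and \cite{GPS}. Our congruence for hook products is an analogue of Granville's congruence for binomial coefficients \cite{Gra}. Related congruences appear in \cite{Fong} modulo a prime and in \cite{Kh1} modulo $4$.

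Section 2 fixes notation and reduces Theorem \ref{SW} to Theorem \ref{CH}. Section 3 disposes of the dihedral groups. Section 4 contains the main tool, a pair of sign-reversing involutions, and proves Theorems \ref{DEG} and \ref{ORD}. Section 5 proves Theorem \ref{CH} for $S_n$ and $\BB_n$ together, and Section 6 deduces it for $\DD_n$. The exceptional groups are finite in number and are not considered.

\section{Notation and Preliminaries}

\subsection{Binary Notation}
Let $\bin(n)$ be the set of exponents in the binary expansion of $n$. For a nonzero rational $z$, write $z=2^{\ord z}\odd(z)$, where $\odd(z)$ is a unit in the ring $\Z_{(2)}$ of fractions with odd denominator. Congruences are taken in this ring. Recall that $\ord(n!)=n-\nu(n)$, and that $\nu(a)+\nu(b)-\nu(a+b)$ is the number of carries in the addition of $a$ and $b$.

The letter $C$ denotes a constant that depends only on the fixed parameters and may change from line to line. Implied constants may also depend on $\eps$. Since $\log_2A(n)\geq\binom{\nu(n)}2$, we have
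\begin{equation}\label{absorb}
(C\nu(n)+C)^{\nu(n)+C}\ll A(n)^\eps .
\end{equation}
Taking direct sums of matrices shows that linear combinations of digit formulas are digit formulas.

\subsection{Partition Notation}
A \emph{multipartition} is a partition or a bipartition. It has one or two \emph{components}, and its size is $|\la|$. Let $H(\la)$ be the product of all hook lengths of all components, and put $U(\la)=\odd(H(\la))$. For a partition $\la$, let $O(\la)$ be the product of its odd hook lengths. Write $f_\la=|\la|!/H(\la)$, and let $f_{\la/\kappa}$ be the number of standard tableaux of skew shape $\la/\kappa$.

\subsection{Group Theory Notation}
The group $\BB_n$ consists of the signed permutations of $n$ coordinates, and $\DD_n$ of those with an even number of sign changes. The subgroup $W_m\leq W_n$ acts on the first $m$ coordinates. All representations of these groups are realizable over $\Q$, and we regard them as real. Cohomology has coefficients in $\Z/2\Z$.

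\subsection{From Characters to Cohomology}\label{cohom}
We use homological stability. For each $d$ there is an $m$ such that $H^i(W_n)\to H^i(W_m)$ is an isomorphism for $i\leq d$ and $n\geq m$ \cite{Hep}. For symmetric groups one may take $m=2d$ \cite{Nak}.

The truncated classes $\omega$ form a finite abelian group $\Gamma$. It is killed by $2^b$ whenever $2^b>d$, because $(1+x)^{2^b}=1+x^{2^b}$. By the Whitney sum formula, the total class $w=1+w_1+\dots+w_d$ is a homomorphism from the virtual characters of $W_m$ to $\Gamma$.

\begin{proof}[Proof that Theorem \ref{CH} implies Theorem \ref{SW}]
Take $2^b>d$ and $r=b+\ord|W_m|$. If all values of a virtual character of $W_m$ are divisible by $2^r$, then all its multiplicities are divisible by $2^b$, so its total class is $1$. Hence $w(\varphi)$ is well defined whenever $\varphi$ is the reduction of a virtual character modulo $2^r$. We have
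\[
N_\omega=\sum_{w(\varphi)=\omega}N_\varphi,\qquad
N_{\omega^u}=\sum_{w(\varphi)=\omega}N_{u\varphi}\quad(u\text{ odd}).
\]
If $\omega\neq1$, every $\varphi$ in these sums is nonzero.
\end{proof}

\section{Type $I_2(p)$: Dihedral Groups}

The classes of these groups are known \cite{BJM}, and the count is elementary. Let $W$ be dihedral of order $2p$, with $p\geq 3$. Let $\rho_1:W\to\mathrm O(2)$ be the reflection representation, and put $x=w_1(\rho_1)$ and $y=w_2(\rho_1)$. The two-dimensional irreducible representations $\rho_k$, $0<k<p/2$, arise by composing $\rho_1$ with an endomorphism of $\mathrm O(2)$ that fixes a reflection and raises rotations to the $k$th power. Restricting to $\mathrm{SO}(2)$ and to that reflection gives $w(\rho_k)=1+x+ky$.

If $p$ is odd, then $y=0$, and all $(p+1)/2$ nontrivial irreducible representations have total class $1+x$. If $p$ is even, then $y$ is nonzero on the centre. In this case $\lfloor p/4\rfloor$ irreducible representations have total class $1+x+y$, and $\lfloor (p+2)/4\rfloor$ have total class $1+x$. The other three are one-dimensional, with distinct classes.

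\section{Type $A_n$: Symmetric Groups}

We allow bipartitions in Sections \ref{towers}--\ref{invol}, for later use.

\subsection{Cores, Quotients, and Towers}\label{towers}
For a partition $\la$, put $X(\la)=\{\la_i-i:i\geq1\}$. Its elements are \emph{beads}, and all other integers are \emph{gaps}. Thus $X(\emptyset)$ is the set of negative integers. The hook lengths of $\la$ are the differences between a bead and a smaller gap. A \emph{move} of length $k$ transfers a bead from $y$ to a gap $y+k$; it adds a rim hook of length $k$. Undoing such moves as long as possible gives the $k$-core.

A translate of $X(\mu)$ is said to \emph{represent} $\mu$. For $a=0,1$, let $\la(a)$ be the partition represented by $\{y:2y+a\in X(\la)\}$. Iterating defines $\la(x)$ for each binary word $x$. The words are the nodes of a binary tree, whose row $i$ consists of the words of length $i$. The \emph{$2$-core tower} of $\la$ labels the node $x$ with the $2$-core of $\la(x)$. The tower of a bipartition consists of two such trees side by side.

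Let $t_i=t_i(\la)$ be the total size of the labels in row $i$, and put $\tau=\tau(\la)=\sum t_i$. Let $\la^{[i]}$ be the $2^i$-core of $\la$, taken componentwise. The following facts are standard \cite{Mac,Ols93}.
\begin{enumerate}
\item[(T1)] Every labelling by $2$-cores, almost all empty, is the tower of a unique $\la$, and $|\la|=\sum t_i2^i$. There is at most one $2$-core of each size.
\item[(T2)] The tower of $\la^{[i]}$ consists of rows $0,\dots,i-1$ of the tower of $\la$. One passes from $\la^{[i]}$ to $\la^{[i+1]}$ by $t_i$ moves of length $2^i$.
\item[(T3)] The even hook lengths of a partition $\la$ are the doubles of the hook lengths of $\la(0)$ and $\la(1)$. Consequently
\[
\ord H(\la)=|\la|-\tau(\la),\qquad U(\la)=\prod_xO(\la(x)).
\]
\end{enumerate}

We call the moves in (T2) the \emph{moves of row $i$}. Their starting points $y$ are determined by $\la$ as a multiset. Indeed, in each component they change the series $\sum_{\text{beads }b}z^b$ by $(z^{2^i}-1)\sum_y z^y$. Conversely, $\la$ is determined by its moves. A move of row $i$ has $|y|\leq|\la^{[i+1]}|$.

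We need one more observation. If $x$ lies in row $s$, then $\la(x)$ is represented, after rescaling, by the beads in a single residue class modulo $2^s$. This class is determined by $x$ and by the translations made at its ancestors. Moves of length divisible by $2^s$ do not alter those translations. Hence:
\begin{enumerate}
\item[(T4)] The class attached to $x$ depends only on $x$ and $\la^{[s]}$. For $i\geq s$, the number of moves of row $i$ in this class is the total size of the labels of row $i$ in the subtree rooted at $x$.
\end{enumerate}

\subsection{Review of Macdonald}
For $|\la|=n$, (T3) gives
\begin{equation}\label{ordf}
\ord f_\la=\tau(\la)-\nu(n)\geq\sum_i\big(t_i-\nu(t_i)\big).
\end{equation}
So $f_\la$ is odd exactly when the $t_i$ are the binary digits of $n$. A row with $t_i=1$ has a single nonempty label, which we call its \emph{cell}. For a partition, the cell of row $i$ has $2^i$ possible positions, and this gives the count $A(n)$.

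\subsection{The Hook Product Modulo $2^r$}

\begin{lemma}\label{ratio}
Let the partition $\la$ arise from $\mu$ by the move $y\to y+k$. The hook lengths of $\la$ are obtained from those of $\mu$ as follows.
\begin{enumerate}
\item For each gap $z<y$, the length $y-z$ increases by $k$.
\item For each bead $z>y+k$, the length $z-y-k$ increases by $k$.
\item The length $k$ is added. For each $z$ with $y<z<y+k$, the length $z-y$ is added if $z$ is a bead, and $y+k-z$ is added if $z$ is a gap.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the pairs of a bead and a gap that involve $y$ or $y+k$ change, and these are the pairs listed.
\end{proof}

\begin{proposition}\label{local}
For $s\geq r\geq 1$ and any multipartition $\la$,
\[
U(\la)\equiv\pm\prod_xO\big(\la(x)^{[s]}\big)\pmod{2^r}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{ratio}, a move of length $2^s$ multiplies $O$, modulo $2^s$, by plus or minus the product of all odd residues. That product is $\pm1$. So $O(\la(x))\equiv\pm O(\la(x)^{[s]})$, and (T3) applies.
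\end{proof}

The factor at $x$ is determined by the first $s$ rows of the subtree rooted at $x$. The sign is not determined in this way, and it is the reason that we count $\varphi$ and $-\varphi$ together.

\subsection{Two Involutions}\label{invol}
Let $\psi$ be a primitive Dirichlet character of conductor $2^c$, with $c\geq2$. Let $\ell\geq c$; if $\psi$ is even we also allow $\ell=c-1$. An \emph{$\ell$-class} $\TT$ is the set of all partitions, or of all bipartitions, with prescribed row sizes $t_i$ and prescribed $\la^{[\ell]}$. Let $n$ be their common size, and put
\[
I=\{i\geq\ell:t_i=1\},\qquad J=\sum_{i\geq\ell,\ t_i\geq2}t_i,\qquad
S=\sum_{\la\in\TT}\psi(U(\la)).
\]

\begin{proposition}\label{cancel}
Suppose all $t_i\leq T$. The following hold with $C$ depending only on $c$ and $T$.
\begin{enumerate}
\item If $\psi$ is even, then $|S|\leq(Cn)^JC^{|I|}$. If moreover some $i\in I$ has $t_{i-1}=\dots=t_{i-c+1}=0$, then $S=0$.
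\item If $\psi$ is odd, then $|S|\leq(Cn)^J(C\tau)^{|I|}\prod_{i\in I}2^{i/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (1)]
For $i\in I$, let $z$ be the ancestor in row $i-c+1$ of the cell of row $i$. Call $i$ \emph{loose} if the subtree rooted at $z$ has only empty labels in rows $i-c+1,\dots,i-1$. If $\la$ has a loose row, take the smallest one, $i$, and exchange the subtrees rooted at the two children of $z$. The rows of index less than $i$ do not change, and $i$ stays loose with the same $z$. So this is an involution on the members of $\TT$ that have a loose row.

Apply Proposition \ref{local} with $s=r=c$. The factors at the proper descendants of $z$ are permuted. The factors at its proper ancestors involve only rows of index less than $i$. So only the factor at $z$ matters.

The partition $\la(z)^{[c]}$ arises from $\emptyset$ by one move $y\to y+k$, with $k=2^{c-1}$. It is the hook of size $k$ with arm length $y+k$. The involution exchanges its even and odd positions, so it exchanges arm lengths $2a$ and $2a+1$. These two hooks have the same even hook lengths. Their degrees are in the ratio
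\[
\binom{k-1}{2a+1}\Big/\binom{k-1}{2a}=\frac{k}{2a+1}-1\equiv-(1+k)\pmod{2^c}.
\]
Since $\psi$ is even and primitive, it takes the value $-1$ at $\pm(1+k)$. Thus the involution negates $\psi(U(\la))$.

It remains to count the towers with no loose row, which we build one row at a time. A row $i\geq \ell$ with $t_i\geq2$ can be filled in at most $(2n)^{t_i}$ ways. For $i\in I$, the subtree rooted at $z$ must contain one of the at most $cT$ nonempty labels of the preceding $c-1$ rows. This leaves at most $2^{c-1}cT$ positions for the cell. If those rows are empty, it leaves none.
\end{proof}

\begin{proof}[Proof of (2)]
For $i\in I$, let $y\to y+k$ be the move of row $i$. Here $k=2^i$, and we put $L=2^{i-c+1}$, which is even. Let $Z$ be the set of integers $z$ with
\[
\lfloor z/2\rfloor\equiv\lfloor y/2\rfloor\pmod{L/2}.
\]
It is the union of two residue classes modulo $L$, and it contains $y$ and $y+k$. Call $i$ \emph{free} if no other move of the same component starts or ends in $Z$.

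\smallskip
\emph{Step 1: the involution.} Suppose $i$ is free. The remaining moves can be carried out without the move of row $i$. Let $\mu$ be the result in the relevant component. The beads of $\mu$ in $Z$ are exactly the negative elements of $Z$, and $-k\leq y<0$. Let $y'\neq y$ be the other integer with $\lfloor y'/2\rfloor=\lfloor y/2\rfloor$. Then also $-k\leq y'<0$. Replace the move of row $i$ by $y'\to y'+k$. The new sequence of moves is legal; call its result $\la'$.

We claim that the new sequence is the sequence of moves of $\la'$ in the sense of (T2). It suffices to see that, for each $i'>i$, the moves of the rows before $i'$ produce a $2^{i'}$-core. A bead and a gap at distance $2^{i'}$ lie both in $Z$ or both outside $Z$. Outside $Z$ the beads are those of $\la^{[i']}$, so there is no such pair. Inside $Z$ no bead exceeds a gap by more than $k$. This proves the claim, and so $\la'\in\TT$.

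The value of $\lfloor z/2\rfloor$ at each endpoint $z$ of each move is unchanged. Hence $\la$ and $\la'$ have the same free rows. Using the smallest free row, we obtain an involution on the members of $\TT$ that have one.

\smallskip
\emph{Step 2: the sign.} By Lemma \ref{ratio}, the move $y\to y+k$ multiplies $H(\mu)$ by
\[
k!\prod_{\substack{z<y\\ z\text{ a gap}}}\Big(1+\frac{k}{y-z}\Big)
\prod_{\substack{z>y+k\\ z\text{ a bead}}}\Big(1+\frac{k}{z-y-k}\Big)
\prod_{\substack{y<z<y+k\\ z\text{ a gap}}}\Big(\frac{k}{z-y}-1\Big).
\]
If $z\not\equiv y \bmod L$, the fraction in the factor at $z$ is divisible by $2^c$. If $z\equiv y\bmod L$, then $z$ is a gap exactly when $z\geq0$, so it can occur only in the last product. Let $g(y)$ be the number of gaps of $\mu$ strictly between $y$ and $y+k$. Up to a factor in $1+2^c\Z_{(2)}$, the multiplier is
\[
k!\,(-1)^{g(y)}\prod_{\substack{0<a<k/L\\ y+aL\geq0}}\Big(1-\frac{k}{aL}\Big).
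\]
The same formula holds for $y'$. By symmetry assume that $y$ is even and $y'=y+1$. As $L$ is even, the products over $a$ agree. As $y+1$ is a bead of $\mu$ and $y+k$ is a gap, $g(y')=g(y)+1$. Therefore $U(\la')\equiv-U(\la) \bmod 2^c$. Since $\psi$ is odd, the involution negates $\psi(U(\la))$.

\smallskip
\emph{Step 3: the remaining terms.} We count the $\la\in\TT$ with no free row by listing their moves. The moves of the rows before $\ell$ are prescribed. The $J$ other moves outside the rows of $I$ have at most $(Cn)^J$ possibilities.

For each $i\in I$, record the component of its move. Record also another move, and which endpoint of that move lies in $Z$. There are at most $(C\tau)^{|I|}$ possible records. Fix one, and draw an arrow from the move of each row $i\in I$ to the move recorded for it. The cycles of this directed graph are disjoint, and each has at least two members.

The move of row $i$ starts at some $y$ with $|y|\leq2^{i+1}T$. In each cycle, choose the starting point for the smallest row $i$, in at most $C2^i$ ways. This $i$ is at most half the sum of the rows in the cycle. So these choices number at most $C^{|I|}\prod_{i\in I}2^{i/2}$.

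The other moves can now be placed in an order in which the target of each arrow is placed before its source. At that point $\lfloor y/2\rfloor$ is known modulo $2^{i-c}$, which leaves at most $C$ values of $y$. Multiplying these counts gives the bound.
\end{proof}

\subsection{Odd Degrees}

\begin{proof}[Proof of Theorem \ref{DEG}]
If $f_\la$ is odd, then $f_\la=\odd(n!)/U(\la)$. Let $\psi$ be a nontrivial character modulo $2^r$, of conductor $2^c$. Take $\ell=c-1$ if $\psi$ is even, and $\ell=c$ if it is odd. The partitions of $n$ with odd degree form a bounded number of $\ell$-classes. Each has $J=0$, $\tau=\nu(n)$ and $I\subseteq\bin(n)$.

By Proposition \ref{cancel} and \eqref{absorb}, the sum of $\psi(U(\la))$ over these partitions is $O(A(n)^{1/2+\eps})$. For even $\psi$ it is $O(C^{\nu(n)})$, and it vanishes if $n$ contains a one followed by $r-1$ zeros. Only even characters contribute to $A_a+A_{-a}$. Orthogonality of characters now gives every assertion but the last.

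For the last, let $\psi$ be the even character of conductor $8$, and let $R=\max\bin(n)\geq2$. Let $z$ be the ancestor in row $R-2$ of the cell of row $R$. Move this cell through the four positions descending from $z$, keeping all other cells fixed. By Proposition \ref{local} with $s=3$, the factors outside the subtree rooted at $z$ do not change. So $\psi(f_\la)$ is a constant times $\psi(f_{\la(z)})$.

Here $\la(z)$ runs over the four partitions of odd degree with a given $4$-core and a given size $4$, $5$, $6$ or $7$. Their degrees are respectively
\[
1,1,3,3;\qquad1,1,5,5;\qquad1,5,5,9;\qquad1,15,21,35.
\]
(In sizes $6$ and $7$ there are two possible cores, which conjugation exchanges.) On each list $\psi$ sums to zero.
\end{proof}

\subsection{The First Nonzero Class}\label{first}
For a partition $\la$ and $b\geq1$, put
\[
q_b(\la)=\sum_i\big((\la_i-i)^b-(-i)^b\big).
\]
The move $y\to y+k$ increases $q_b$ by $(y+k)^b-y^b$. Hence
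\begin{equation}\label{qcong}
q_b(\la)\equiv q_b(\la^{[i]})\pmod{2^i}.
\end{equation}
We use the shifted Schur functions of Okounkov and Olshanski \cite[Theorems 3.1 and 8.1]{OO}. For each partition $\kappa$, the function $s^*_\kappa(\la)$ is a polynomial over $\Q$ in $q_1(\la),\dots,q_{|\kappa|}(\la)$. It vanishes unless $\kappa\subseteq\la$, and then
\begin{equation}\label{skew}
\frac{f_{\la/\kappa}}{(|\la|-|\kappa|)!}=\frac{s^*_\kappa(\la)}{H(\la)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ORD}]
Put $m=2^{k+1}$, and truncate cohomology at $d=2^k$. The multiplicities in the restriction to $S_m$ of the representation $\rho_\la$ are
\[
f_{\la/\kappa}=f_\la\, s^*_\kappa(\la)/(n)_m,\qquad\kappa\vdash m,
\]
where $(n)_m=n(n-1)\cdots(n-m+1)$. Choose $c_0\geq0$ so that these $2^{c_0}s^*_\kappa$ have coefficients in $\Z_{(2)}$. Put
\[
\ell=mK+c_0+k+1,\qquad\mu=\la^{[\ell]},\qquad N=|\mu|.
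\]
Since $N\equiv n \bmod 2^\ell$, the hypothesis on $n$ gives $N\geq m$ and $\ord(N)_m=\ord(n)_m\leq mK$. Let $z=f_\la(N)_m/(f_\mu(n)_m)$. By \eqref{ordf},
\[
h:=\ord z=\sum_{i\geq\ell}t_i+\nu(N)-\nu(n)\geq0.
\]
By \eqref{qcong} we have $f_{\la/\kappa}\equiv zf_{\mu/\kappa} \bmod 2^{k+1}$ for all $\kappa\vdash m$. The group $\Gamma$ of Section \ref{cohom} is killed by $2^{k+1}$, so
\begin{equation}\label{power}
w(\rho_\la)=w(\rho_\mu)^z.
\end{equation}

For the upper bound, suppose $w(\rho_\la)\neq1$. Then $h\leq k$. Also some $f_{\la/\kappa}$ has valuation at most $k$, so $\ord f_\la\leq k+mK+c_0$. By \eqref{ordf} the $t_i$ are bounded, and so there are boundedly many possible $\mu$. Fix one.

List the binary terms of $N$, together with $t_i$ copies of $2^i$ for each $i\geq\ell$. The number of $\la$ with this list is at most the product of its terms. The list has sum $n$ and length $\nu(n)+h$. It therefore arises from the binary terms of $n$ by $h$ splittings $2^{i+1}\mapsto2^i+2^i$. Such a splitting multiplies the product by $2^{i-1}$, and the sum of $2^{i-1}$ over the possible $i$ is at most $n$. The total is thus $O(A(n)n^k)$.

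For the lower bound, let $N$ be the least residue of $n$ modulo $2^\ell$, and take $\mu=(1^N)$. Let $2^R$ be the largest binary term of $n$. Starting from $2^R$, split a smallest piece $k$ times. For each piece $2^i$, and each other binary term $2^i$ of $n-N$, put a label of size one in row $i$, using distinct nodes. For large $n$ this gives $\gg A(n)n^k$ partitions, all with $h=k$. Now $w(\rho_\mu)=1+x$, where $x$ is the class of the sign character. By \eqref{power}, $w(\rho_\la)=1+x^{2^k}$. The class $x^{2^k}$ is nonzero, as one sees by restricting to $S_2$.
\end{proof}

\section{Type $B_n$: Hyperoctahedral Groups}

In this section $W_n$ is $\BB_n$ or $S_n$, and $\la$ is accordingly a bipartition or a partition of $n\geq m$. The integers $m$ and $r$ are fixed.

\subsection{Irreducible Characters}
The irreducible characters $\chi_\la$ of $\BB_n$ are indexed by the bipartitions $\la=(\alpha,\beta)$ of $n$. The restriction of $\chi_\la$ to $\BB_{n-1}$ is the sum of the characters obtained by removing one box from $\alpha$ or $\beta$ \cite[Chapters 5 and 6]{GP}. Counting sequences of removals and using \eqref{skew}, the multiplicity of $\chi_{(\kappa',\kappa'')}$ in the restriction to $\BB_m$ is
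\[
(n-m)!\,s^*_{\kappa'}(\alpha)s^*_{\kappa''}(\beta)/H(\la).
\]
Let $q(\la)$ be the vector that lists $q_1,\dots,q_m$ for each component of $\la$. For either family and each $\sigma\in W_m$, we obtain a rational polynomial $P_\sigma$, independent of $n$, such that
\begin{equation}\label{char}
\chi_\la(\sigma)=\frac{(n-m)!}{H(\la)}P_\sigma(q(\la)).
\end{equation}
Moreover $P_\sigma(q(\mu))=0$ whenever $|\mu|<m$. Choose $c_0\geq0$ so that every $2^{c_0}P_\sigma$ has coefficients in $\Z_{(2)}$, and put
\[
s=r+m+c_0,\qquad T=3s.
\]

\subsection{The Excess of a Tower}
Let $j$ be the least index with $|\la^{[j+1]}|\geq m$, and put $\kappa=\la^{[j]}$. Then $|\kappa|<m$ and $t_j\geq1$. By \eqref{qcong}, $q(\la)=q(\kappa)+2^j\eta$ for an integer vector $\eta$. As $P_\sigma(q(\kappa))=0$, the number
\[
Q_\sigma(\la)=2^{c_0-j}P_\sigma\big(q(\kappa)+2^j\eta\big)
\]
lies in $\Z_{(2)}$. Its residue modulo $2^s$ depends only on $\la^{[j+s]}$.

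\begin{defn}
The \emph{excess} of $\la$ is $e=e(\la)=\tau(\la)-\nu(n-m)+j$.
\end{defn}

By (T3), formula \eqref{char} becomes
\begin{equation}\label{master}
\chi_\la(\sigma)=2^{\,e-m-c_0}\,Q_\sigma(\la)\cdot\frac{\odd((n-m)!)}{U(\la)}.
\end{equation}

\begin{lemma}\label{excess}
We have $\sum_{i\geq j,\ t_i\geq2}t_i\leq3e$; in particular $e\geq0$. At most $e$ of the indices $i>j$ with $t_i=1$ lie outside $\bin(n-m)$.
\end{lemma}

\begin{proof}
Put $b=|\la^{[j+1]}|-m$. Then $0\leq b<t_j2^j$, so $\nu(b)\leq j+\lceil\log_2t_j\rceil$. Since $n-m=b+\sum_{i>j}t_i2^i$ and $\nu$ is subadditive,
\[
e\geq\big(t_j-\lceil\log_2t_j\rceil\big)+\sum_{i>j}\big(t_i-\nu(t_i)\big).
\]
Each bracket is nonnegative, and is at least $t_i/3$ when $t_i\geq2$. This proves the first claim.

Let $I_0=\{i>j:t_i=1\}$, and write $n-m=b'+\sum_{i\in I_0}2^i$. The same estimates give $\nu(b')\leq j+\tau-|I_0|$. So the number of carries in adding $b'$ to $\sum_{i\in I_0}2^i$ is
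\[
\nu(b')+|I_0|-\nu(n-m)\leq e.
\]
Every $i\in I_0$ outside $\bin(n-m)$ produces a carry.
\end{proof}

Call $\la$ \emph{visible} if $\chi_\la$ is not identically zero on $W_m$ modulo $2^r$. By \eqref{master}, a visible $\la$ has $e<s$. It has fewer than $m$ moves in the rows before $j$. By Lemma \ref{excess}, it has at most $T$ moves in the remaining rows with $t_i\geq2$. In particular all its $t_i$ are at most $T$.

\subsection{Equidistribution}

\begin{proof}[Proof of Theorem \ref{CH}(2) for $S_n$ and $\BB_n$]
The row sizes of $\la$ determine $j$ and $e$. Divide the multipartitions of $n$ into $(j+s)$-classes $\TT$. By \eqref{master} and $e\geq0$, the function
\[
Y_\TT(\sigma)=U(\la)\chi_\la(\sigma)\bmod2^r
\]
is the same for all $\la\in\TT$. Only the classes with $Y_\TT\neq0$ concern us, and these consist of visible $\la$.

There are at most $n^C$ such classes. Indeed, a class is determined by the boundedly many moves in the rows before $j+s$, together with the boundedly many rows with $t_i\geq2$ and their sizes. The remaining nonempty rows have $t_i=1$, and they are then determined by $n$.

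Apply Proposition \ref{cancel} to one class. By Lemma \ref{excess},
\[
J\leq T,\qquad |I|\leq\tau\leq\nu(n-m)+C,\qquad\prod_{i\in I}2^i\leq n^sA(n-m).
\]
Together with \eqref{absorb} and orthogonality of characters, this gives
\[
\#\{\la\in\TT:U(\la)\equiv a \bmod 2^r\}=2^{1-r}|\TT|+O\big(n^CA(n-m)^{1/2+\eps}\big)
\]
for each odd $a$. Now $\chi_\la\equiv\varphi$ on $W_m$ exactly when $Y_\TT=U(\la)\varphi$. Therefore
\[
N_\varphi(n)=2^{1-r}\sum_\TT|\TT|\cdot\#\{a\in(\Z/2^r\Z)^\times:Y_\TT=a\varphi\}
+O\big(n^CA(n-m)^{1/2+\eps}\big).
\]
The main term is unchanged when $\varphi$ is replaced by $u\varphi$.
\end{proof}

Any $\varphi$ that occurs once has a large main term along an arithmetic progression.

\begin{proposition}\label{persist}
Let $\varphi\neq 0$, and suppose $N_\varphi(n_0)>0$. There is a $K$ such that $N_\varphi(n)\gg A(n)$ for almost all $n\equiv n_0 \bmod 2^K$.
\end{proposition}

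\begin{proof}
Take $\la$ counted by $N_\varphi(n_0)$, and choose $K\geq j+s$ with $2^K>n_0$. Add one cell to each row $i\in\bin(n-n_0)$ of its tower. This can be done in at least $A(n-n_0)\gg A(n)$ ways, and it changes neither $e$ nor $Q_\sigma \bmod 2^s$. By \eqref{master}, each resulting character is congruent to an odd multiple of $\varphi$. Now apply Theorem \ref{CH}(2), whose error term is $o(A(n))$ for almost all $n$.
\end{proof}

\subsection{Reading a Tower Row by Row}
From now on we consider only towers with all $t_i\leq T$. The \emph{colour} of a node in row $i$ is its ancestor in row $\min(i,s)$, the node itself being allowed. The \emph{picture} $\Pi_i$ of $\la$ is the multiset of pairs
\[
\big(\text{colour of }x,\ \la(x)^{[s]}\big),
\]
taken over the nodes $x$ of row $i$ with $\la(x)^{[s]}\neq\emptyset$. It depends on rows $i,\dots,i+s-1$ of the tower. There are only finitely many possible pictures.

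\begin{lemma}\label{poly}
Fix rows $0,\dots,i+s-1$ of a tower. The number of ways to fill row $i+s$ so that $\Pi_{i+1}$ is a given picture is a polynomial in $2^i$. This polynomial depends only on $\Pi_i$, $\Pi_{i+1}$ and $\min(i,s)$.
\end{lemma}

\begin{proof}
For each node $x$ of row $i+1$, the core $\la(x)^{[s-1]}$ is already fixed. Call $x$ occupied if this core is nonempty. The colours and cores of the occupied nodes are determined, as a multiset, by $\Pi_i$. Filling row $i+s$ amounts to choosing, independently for each $x$, a $2^s$-core with the given $2^{s-1}$-core.

If $i<s$, each node of row $i+1$ has its own colour, and the claim is clear. Let $i\geq s$. We first assign pairs of $\Pi_{i+1}$ to the occupied nodes, and the ways of doing so do not depend on $i$. We then distribute the remaining pairs among the unoccupied nodes. The number $M$ of unoccupied nodes of a given colour is $2^{i+1-s}$ minus a constant determined by $\Pi_i$. Placing $k$ admissible cores on them, with multiplicities $k_1,k_2,\dots$, can be done in
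\[
\frac{M(M-1)\cdots(M-k+1)}{k_1!\,k_2!\cdots}
\]
ways. This is a polynomial in $2^i$.
\end{proof}

\begin{lemma}\label{auto}
There is a deterministic finite automaton that reads $\Pi_0,\Pi_1,\dots$ and has the following properties. On reading $\Pi_i$, it outputs the $i$th binary digit of $n=|\la|$. Once it has read all the nonempty pictures, and provided $n\geq m$, its state determines the function $\chi_\la|_{W_m} \bmod 2^r$ up to one overall sign.
\end{lemma}

\begin{proof}
We show that each ingredient of \eqref{master} needs only bounded memory. Any computation still pending at the end is completed by feeding in a bounded number of empty pictures.

\smallskip
\emph{Digits.} The picture $\Pi_i$ determines $t_i$. The digits of $n=\sum t_i2^i$ and of $n-m$ are then produced one at a time. The carry for $n-m$ is $\gamma_i=\lfloor(|\la^{[i]}|-m)/2^i\rfloor$, which lies between $-m$ and $T$. The carry for $n$ is bounded in the same way.

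\smallskip
\emph{The units.} By Proposition \ref{local}, $\pm U(\la) \bmod 2^r$ is a product of factors read from the successive pictures. Next, $\odd(N!)$ is the product over $i\geq0$ of the products of the odd numbers up to $\lfloor N/2^i\rfloor$. Up to sign, the $i$th factor modulo $2^r$ depends only on the digits $i,\dots,i+r-1$ of $N$. So $\pm\odd((n-m)!) \bmod 2^r$ is computed by remembering the last $r$ digits and a running product.

\smallskip
\emph{The numbers $Q_\sigma$.} The pictures $\Pi_0,\dots,\Pi_s$ determine $\la^{[2s]}$. It has bounded size, and the automaton stores it. If $j<s$, this determines $Q_\sigma \bmod 2^s$.

Otherwise $\kappa=\la^{[s]}$, and since $2^s\geq m$, the row $j$ is the first nonempty row of index at least $s$. Taylor expansion gives
\[
Q_\sigma(\la)\equiv2^{c_0}\,\nabla P_\sigma(q(\kappa))\cdot\eta\pmod{2^s}.
\]
A move $y\to y+2^i$ with $i\geq j$ contributes $2^{i-j}\,b\,y^{b-1}$, modulo $2^s$, to the coordinate of $\eta$ that belongs to $q_b$ and to the component of the move. So only rows $j,\dots,j+s-1$ matter, and only the residues of $y$ modulo $2^s$. By (T4), these residues are determined by $\kappa$ and the pictures.

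\smallskip
\emph{The excess.} If $j<s$, then $e(\la^{[j+1]})$ is read from the stored core. If $j\geq s$, then
\[
e(\la^{[j+1]})=\tau(\kappa)+t_j-\nu(t_j-1)+\nu(m-|\kappa|-1),
\]
which does not involve the value of $j$. For $i>j$ we have
\[
e(\la^{[i+1]})-e(\la^{[i]})=t_i+\nu(\gamma_i)-\nu(\gamma_i+t_i)\geq0.
\]
Hence a counter that stops at $s$ computes $\min(e,s)$.

\smallskip
If $e\geq s$, then $\chi_\la\equiv0$ on $W_m$. If not, we know the element $2^{e-m-c_0}Q_\sigma$ of $\Z_{(2)}$ modulo $2^r$. The remaining factor of \eqref{master} does not depend on $\sigma$, and we know it up to sign.
\end{proof}

\subsection{Final Count}

\begin{proof}[Proof of Theorem \ref{CH}(1) for $S_n$ and $\BB_n$]
Since $\varphi\neq0$, every $\la$ to be counted is visible, and so has all $t_i\leq T$. Index rows and columns of matrices by triples consisting of a picture, a state of the automaton, and an integer between $0$ and $s$. At step $i$ the triple will be $\Pi_i$, the state before $\Pi_i$ is read, and $\min(i,s)$.

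Define the entry of $M_\delta(x)$ from one triple to another as follows. Suppose that the automaton, on reading the first picture, passes from the first state to the second and outputs the digit $\delta$. Suppose also that the integer increases by one, or stays at $s$. Then the entry is the polynomial of Lemma \ref{poly}, evaluated at $x$. Otherwise it is zero.

Let $\mathbf u$ be the indicator of the triples with the initial state, the integer $0$, and any possible $\Pi_0$. These correspond bijectively to the choices of rows $0,\dots,s-1$. Let $\mathbf v$ be the indicator of the triples in which the picture is empty, the carry for $n$ is zero, and the state reports $\pm\varphi$.

By Lemma \ref{poly}, the product $\mathbf u M_{\delta_0}(1)\cdots M_{\delta_{L-1}}(2^{L-1})\mathbf v$ counts choices of rows $0,\dots,L+s-1$ whose last $s$ rows are empty. By Lemma \ref{auto}, the choices counted are exactly the towers of size $\sum\delta_i2^i$ with $\chi_\la\equiv\pm\varphi$. Their number is $N_\varphi+N_{-\varphi}$, or half of this if $\varphi=-\varphi$.
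\end{proof}

For the next section we also need the bipartitions with equal components.

\begin{proposition}\label{diag}
Let $\varphi:\BB_m\to\Z/2^r\Z$ be nonzero. The number of partitions $\alpha$ with $2|\alpha|=n$ and $\chi_{(\alpha,\alpha)}\equiv\pm\varphi$ on $\BB_m$ has a digit formula for $n>m$, and it is at most $n^C$.
\end{proposition}

\begin{proof}
The pictures of $(\alpha,\alpha)$ are obtained by copying those of $\alpha$ onto both trees. Repeat the last proof, using Lemma \ref{poly} for the tower of $\alpha$ and giving the copied pictures to the automaton. This yields the digit formula. For the bound, no row of $(\alpha,\alpha)$ has $t_i=1$. So a visible $(\alpha,\alpha)$ has at most $m+T$ moves in all.
\end{proof}

\section{Type $D_n$: Demihyperoctahedral Groups}

We recall the Clifford theory of $\DD_n\leq\BB_n$; see \cite[Section 5.6]{GP}. For $\alpha\neq\beta$, the characters $\chi_{(\alpha,\beta)}$ and $\chi_{(\beta,\alpha)}$ have the same irreducible restriction to $\DD_n$. The restriction of $\chi_{(\alpha,\alpha)}$ is a sum of two irreducible characters $\chi_\alpha^\pm$, which are exchanged by conjugation by any element outside $\DD_n$. Every irreducible character of $\DD_n$ occurs in this list, and there are no further coincidences.

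\begin{proof}[Proof of Theorem \ref{CH} for $\DD_n$]
Since $n>m$, the sign change in the last coordinate centralizes $\DD_m$. Hence $\chi_\alpha^+$ and $\chi_\alpha^-$ both equal $\frac12\chi_{(\alpha,\alpha)}$ on $\DD_m$. With all congruences taken on $\DD_m$, it follows that
\begin{align*}
N_\varphi(n)={}&\tfrac12\,\#\{(\alpha,\beta):\chi_{(\alpha,\beta)}\equiv\varphi \bmod 2^r\}
-\tfrac12\,\#\{\alpha:\chi_{(\alpha,\alpha)}\equiv\varphi \bmod 2^r\}\\
&+2\,\#\{\alpha:\chi_{(\alpha,\alpha)}\equiv2\varphi \bmod 2^{r+1}\},
\end{align*}
where all bipartitions have size $n$. Each of the three counts is a finite sum over the extensions of $\varphi$, or of $2\varphi$, to $\BB_m$. All these extensions are nonzero.

Both parts of the theorem hold for the first count, by the case of $\BB_n$. By Proposition \ref{diag}, the other two counts have digit formulas once the contributions of $\varphi$ and $-\varphi$ are added. They are also $O(n^C)$, which is within the error term of part (2).
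\end{proof}

\end{document}
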